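\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ear}{E(A,\rr)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notational convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Strong shift equivalence and $NK_1$]
{Strong shift equivalence and $NK_1$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Schmieding proved that, over any ring $\rr$, the strong shift
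equivalence classes within the shift equivalence class of a matrix $A$ are
parametrized by a quotient $NK_1(\rr)/\ear$. They showed that $\ear$ vanishes
for $A$ nilpotent, invertible or idempotent, and that for commutative $\rr$ the
groups $\ear$ have union $NSK_1(\rr)$. We give short proofs of all of these
statements. The correspondence between strong shift equivalence and elementary
equivalence over $\rr[t]$ comes from the substitution $t=s^{-1}$. The vanishing
theorem, which rested on the $K$-theory of noncommutative localization, comes
from the Fitting decomposition. The computation of the union, which rested on
Nenashev's presentation of $K_1$, comes from the Cayley--Hamilton theorem. The
only result of $K$-theory we assume is Whitehead's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\rr$ be a ring with $1$, not necessarily commutative, and let $A,B$ be
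square matrices over $\rr$, possibly of different sizes. An \emph{elementary
strong shift equivalence} from $A$ to $B$ is a factorization $A=UV$, $B=VU$ over
$\rr$. The equivalence relation these generate is \emph{strong shift
equivalence} (SSE). The matrices are \emph{shift equivalent} (SE) if, for some
$\ell\geq 1$ and some $U,V$ over $\rr$,
\begin{equation}\label{se}
A^{\ell}=UV,\qquad B^{\ell}=VU,\qquad AU=UB,\qquad VA=BV .
\end{equation}
Both relations come from Williams' work on shifts of finite type
\cite{Williams}. Multiplying the matrices $U$, and the matrices $V$, along a
chain shows that SE is an equivalence relation and that SSE implies SE.

The converse implication holds over $\Z$ (Williams), over principal ideal
domains (Effros) and over Dedekind domains (Boyle and Handelman \cite{BH}).
Wagoner \cite{Wagoner} asked over which rings it holds. Boyle and Schmieding
\cite{BS} answered with the theorem below; see also their survey \cite{BS2}.

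For square matrices $M,M'$ over $\rr[t]$, write $M\sim M'$ if
\[
F(M\oplus I_a)F'=M'\oplus I_b
\]
for some $a,b\geq0$ and some $F,F'$ in an elementary group $\El_m(\rr[t])$.
Allowing $F,F'\in\GL_m(\rr[t])$ instead defines \emph{$\GL(\rr[t])$
equivalence}. The \emph{elementary stabilizer} of $A$ is
\[
\ear=\{[U]\in K_1(\rr[t]) : U(I-tA)\sim I-tA\},
\]
where the factors are padded with identity blocks to a common size.

\begin{theorem}[Boyle--Schmieding]\label{main}
Let $A,B$ be square matrices over a ring $\rr$.
\begin{enumerate}
\item $A$ and $B$ are SSE if and only if $I-tA\sim I-tB$.
\item $A$ and $B$ are SE if and only if $I-tA$ and $I-tB$ are $\GL(\rr[t])$
equivalent.
\item $\ear$ is a subgroup of $NK_1(\rr)$ which depends only on the SE class of
$A$. With $N$ ranging over nilpotent matrices, the rule
$[I-tN]\mapsto[A\oplus N]_{SSE}$ is a well defined bijection from
$NK_1(\rr)/\ear$ onto the set of SSE classes contained in the SE class of $A$.
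\item If $A$ is SE to a nilpotent, invertible or idempotent matrix, then
$\ear=0$.
\item If $\rr$ is commutative, then
\[
\bigcup_A\ear=NSK_1(\rr):=\{[U]\in NK_1(\rr):\det U=1\}.
\]
\end{enumerate}
\end{theorem}

Our purpose is to give a simple proof of this theorem. In \cite{BS} the work
lies in parts (1), (4) and (5), and we replace each of the three arguments.

For (1), the proof in \cite{BS} follows an elementary operation through a long
sequence of splittings, refactorizations and amalgamations of block matrices. We
construct an invariant instead. To a polynomial matrix $M$ with $M(0)$
invertible we attach the SSE class of multiplication by $s$ on the cokernel of
$s^kM(s^{-1})$. Multiplying a row or column by $s$ changes this endomorphism by
one elementary strong shift equivalence, and such scalings turn a basic
elementary matrix over $\rr[t]$ into a constant one.

For (4), the proof in \cite{BS} shows that $K_1(\rr[t])$ injects into $K_1$ of a
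Cohn localization, using the Neeman--Ranicki exact sequence. We neither use nor
reprove that auxiliary theorem. We observe that the matrices in question have a
nilpotent part, and that it can be carried along any strong shift equivalence.

For (5), the proof in \cite{BS} uses Quillen's localization sequence and
Nenashev's double short exact sequences. Given $U$, we write down a matrix which
it stabilizes, with columns $e_1,Ve_1,\dots,V^{n-1}e_1$, where $V$ is $U$ times
a signed cyclic permutation matrix.

Section \ref{sec:background} collects standard facts and records our debts to
earlier work. Sections \ref{sec:stabilizer} and \ref{sec:union} treat the
elementary stabilizer, and Section \ref{sec:classification} gives the
classification. Part (1) is assumed in Sections \ref{sec:stabilizer} and
\ref{sec:classification}. It is proved in Section \ref{sec:central}, which
depends only on Section \ref{sec:background} and can be read first.

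\section{Background}\label{sec:background}

\begin{notation}
Modules are right modules, and matrices act on column vectors from the left. The
variables $t$ and $s$ are central. We write $e_i$ for the standard basis vectors
and $e_{ij}$ for the matrix units.
\end{notation}

\textbf{Elementary equivalence and $K_1$.}
For a ring $S$, the group $\El_n(S)$ is generated by the matrices $I+ae_{ij}$
with $a\in S$ and $i\neq j$. Its members are called elementary. They include the
block triangular matrices with identity diagonal blocks. Whitehead's lemma
\cite[\S III.1]{Weibel} states that $U\oplus U^{-1}\in\El_{2n}(S)$ for
$U\in\GL_n(S)$, and that the stable group $\El(S)$ is the commutator subgroup of
$\GL(S)$. By definition, $K_1(S)=\GL(S)/\El(S)$, and $NK_1(\rr)$ is the kernel
of the map $K_1(\rr[t])\to K_1(\rr)$ given by $t\mapsto0$.

Let $M,U$ be $n\times n$ over $\rr[t]$, with $U$ invertible. Then
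\[
UM\oplus I=(U\oplus U^{-1})(M\oplus U),\qquad
MU\oplus I=(M\oplus U)(U\oplus U^{-1}),
\]
so $UM\sim M\oplus U\sim MU$. In particular $UMU^{-1}\sim M$, so the summands of
a direct sum may be permuted. The $\sim$ classes $[M]$ therefore form a
commutative monoid under $[M]+[M']=[M\oplus M']$, in which
\begin{equation}\label{add}
[UM]=[U]+[M]=[MU]\qquad\text{for $U$ invertible.}
\end{equation}
Since $\El(\rr[t])$ is normal in $\GL(\rr[t])$, the classes of invertible
matrices form the group $K_1(\rr[t])$. Thus
\begin{equation}\label{stab}
\ear=\{x\in K_1(\rr[t]) : x+[I-tA]=[I-tA]\}.
\end{equation}

\textbf{Linearization.}
The next lemma is Higman's trick.

\begin{lemma}\label{higman}
Let $M=I-tA_1-\dots-t^kA_k$, with the $A_i$ square over $\rr$, and put
\[
M^{\Box}=\begin{pmatrix}
A_1&\cdots&A_{k-1}&A_k\\
I&&&0\\
&\ddots&&\vdots\\
&&I&0
\end{pmatrix}.
\]
Then $M\sim I-tM^{\Box}$. Moreover,
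$NK_1(\rr)=\{[I-tN]: N\text{ nilpotent over }\rr\}$.
\end{lemma}

\begin{proof}
In $I-tM^{\Box}$, add $t$ times block column $j$ to block column $j-1$, for
$j=k,\dots,2$ in turn. The result is block upper triangular with diagonal
$M,I,\dots,I$, and row operations reduce it to $M\oplus I$.

The inverse of $I-tN$ over $\rr[[t]]$ is $\sum_i t^iN^i$, so $I-tN$ is
invertible over $\rr[t]$ exactly when $N$ is nilpotent. In that case its class
lies in $NK_1(\rr)$. Conversely, a class in $NK_1(\rr)$ has a representative $U$
with $U(0)$ elementary. Then $U\sim U(0)^{-1}U\sim I-tN$ for some $N$ over
$\rr$, and $I-tN$ is invertible because $U$ is.
\end{proof}

\textbf{Antecedents.}
The statements in Theorem \ref{main}, and the orbit--stabilizer argument which
deduces (3) from (1) and (2), are due to Boyle and Schmieding. The easy
direction of (1) is well known; see \cite{BW,BS}. For (2) we use the explicit
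polynomial shift equivalence equation of Boyle \cite[Theorem 3.1]{Boyle}, in
place of the cokernel argument of \cite{BS}.

Multiplication by the variable on the cokernel of a polynomial matrix is a
classical construction. It is the polynomial model of linear systems theory
\cite{Fuhrmann}, and for invertible $M$ it occurs in the proof of the
fundamental theorem of $K$-theory \cite[Ch.~XII]{Bass},
\cite[\S III.3]{Weibel}. The point here is that its SSE class is an invariant of
$M$, whether or not $M$ is invertible. Lemma \ref{nilpart} is a version of
Cline's formula \cite{Cline} for the Drazin inverses of $UV$ and $VU$. The idea
of intertwining a matrix with a companion matrix to produce elements of a
stabilizer appears in \cite[\S4]{BS}. There it is applied over domains of
characteristic zero, with a perturbation argument credited to Handelman. In
Section \ref{sec:union} we choose the perturbation so that the intertwiner has
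constant term $I$, which works over every commutative ring.

\section{Vanishing of the elementary stabilizer}\label{sec:stabilizer}

\begin{proposition}\label{basic}
$\ear$ is a subgroup of $NK_1(\rr)$, and it depends only on the $\GL(\rr[t])$
equivalence class of $I-tA$.
\end{proposition}

\begin{proof}
By \eqref{stab}, $\ear$ is the stabilizer of $[I-tA]$ for the action of the
abelian group $K_1(\rr[t])$ by addition. By \eqref{add}, $\GL(\rr[t])$
equivalent matrices give points of one orbit, and these have equal stabilizers.
If $U(I-tA)=F(I-tA)F'$ after padding, with $F,F'$ elementary, then
$U(0)=F(0)F'(0)$ is elementary. Hence $\ear\subset NK_1(\rr)$.
\end{proof}

\begin{definition}
An $n\times n$ matrix $A$ over $\rr$ is a \emph{Fitting matrix} if the two
chains of submodules $\ker A^j$ and $\im A^j$ of $\rr^n$ are eventually
constant.
\end{definition}

Nilpotent, invertible and idempotent matrices are clearly Fitting matrices. For
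a Fitting matrix and $j$ large we have the Fitting decomposition
\[
\rr^n=\ker A^j\oplus\im A^j .
\]
Indeed, the summands meet trivially because $\ker A^{2j}=\ker A^j$. Also, for
any $x$ there is $y$ with $A^jx=A^{2j}y$, and then $x-A^jy\in\ker A^j$.

Let $\pi_A$ be the matrix of the projection onto $\ker A^j$ along $\im A^j$.
Both summands are $A$-invariant, so $\pi_A$ commutes with $A$, and
\[
\nu(A):=A\pi_A
\]
is nilpotent. If $N$ is nilpotent, then $A\oplus N$ is a Fitting matrix and
$\nu(A\oplus N)=\nu(A)\oplus N$.

\begin{lemma}\label{nilpart}
If $A$ is a Fitting matrix and $B$ is SSE to $A$, then $B$ is a Fitting matrix
and $\nu(B)$ is SSE to $\nu(A)$.
\end{lemma}

\begin{proof}
We may assume $A=UV$ and $B=VU$. Then $UB=AU$, $VA=BV$ and $B^{j+1}=VA^jU$. For
$j$ large,
\begin{align*}
\im B^{j+1}&\subset\im(VA^j)=\im(VA^{j+2})\subset\im B^{j+2},\\
\ker B^{j+2}&\subset\ker(A^{j+2}U)=\ker(A^jU)\subset\ker B^{j+1}.
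\end{align*}
So $B$ is a Fitting matrix. Since $U$ maps $\ker B^j$ into $\ker A^j$ and
$\im B^j$ into $\im A^j$, we have $U\pi_B=\pi_AU$. Therefore $U(V\pi_A)=\nu(A)$
and $(V\pi_A)U=VU\pi_B=\nu(B)$.
\end{proof}

\begin{theorem}\label{vanishing}
If $A$ is a Fitting matrix, then $\ear=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{basic} and Lemma \ref{higman}, any element of $\ear$ has the
form $[I-tN]$ with $N$ nilpotent. Then $I-t(A\oplus N)\sim I-tA$, so $A\oplus N$
is SSE to $A$ by Theorem \ref{main}(1). By Lemma \ref{nilpart},
$\nu(A)\oplus N$ is SSE to $\nu(A)$. Applying Theorem \ref{main}(1) again,
\[
[I-t\nu(A)]+[I-tN]=[I-t\nu(A)].
\]
As $\nu(A)$ is nilpotent, this is an equation in the group $K_1(\rr[t])$. Hence
$[I-tN]=0$.
\end{proof}

\begin{remark}
In \cite[\S4]{BS} the vanishing is also stated for the stabilizer of
$M=I-\sum_{i=1}^kt^iA_i$, when $A_k$ is invertible, and when $M=I-t^kA_k$ with
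$A_k$ nilpotent or idempotent. This stabilizer is $E(M^{\Box},\rr)$, by Lemma
\ref{higman}. In the first case $M^{\Box}$ is invertible, and in the others
$(M^{\Box})^k=A_k\oplus\dots\oplus A_k$. So $M^{\Box}$ is a Fitting matrix, and
Theorem \ref{vanishing} covers these cases too.
\end{remark}

\section{The union of the stabilizers}\label{sec:union}

In this section $\rr$ is commutative. We prove Theorem \ref{main}(5).

\begin{theorem}\label{union}
As $A$ ranges over the square matrices over $\rr$, the union of the groups
$\ear$ is $NSK_1(\rr)$.
\end{theorem}

\begin{proof}
If $[U]\in\ear$, then $\det U\,\det(I-tA)=\det(I-tA)$. The polynomial
$\det(I-tA)$ has constant term $1$, so it is not a zero divisor, and $\det U=1$.
With Proposition \ref{basic}, this gives $\ear\subset NSK_1(\rr)$.

Conversely, by Lemma \ref{higman} a class in $NSK_1(\rr)$ is represented by some
$U\in\SL_n(\rr[t])$ with $U(0)=I$. Define $J$ by $Je_i=e_{i+1}$ for $i<n$ and
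$Je_n=(-1)^{n-1}e_1$. It is elementary, since it comes from
$\SL_n(\Z)=\El_n(\Z)$. Put
\[
V=UJ,\qquad K=\begin{pmatrix}e_1&Ve_1&\cdots&V^{n-1}e_1\end{pmatrix}.
\]
Since $V(0)=J$, we have $K(0)=I$. By Lemma \ref{higman}, $K\sim I-tA$ with
$A=K^{\Box}$.

By the Cayley--Hamilton theorem, $VK=KC$, where $C$ is the companion matrix of
the characteristic polynomial of $V$. Here $Ce_i=e_{i+1}$ for $i<n$, and
$\det C=\det V=1$, so the top entry of the last column of $C$ is $(-1)^{n-1}$.
Clearing the rest of that column with the first $n-1$ columns turns $C$ into
$J$. Thus $C$ is elementary, and \eqref{add} gives
\[
[U]+[K]=[UJK]=[KC]=[K].
\]
Hence $[U]\in\ear$.
\end{proof}

\section{The SSE classes in an SE class}\label{sec:classification}

We now prove parts (2), (3) and (4) of Theorem \ref{main}, still assuming part
(1). The next proposition contains (2).

\begin{proposition}\label{selist}
For square matrices $A,B$ over $\rr$, the following are equivalent.
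\begin{enumerate}
\item[(a)] $A$ and $B$ are SE.
\item[(b)] $I-tA$ and $I-tB$ are $\GL(\rr[t])$ equivalent.
\item[(c)] $B$ is SSE to $A\oplus N$ for some nilpotent matrix $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\implies$(b). Take $U,V,\ell$ as in \eqref{se}, and write
$p_X=\sum_{i=0}^{\ell-1}t^iX^i$, so that $(I-tX)p_X=I-t^{\ell}X^{\ell}$. By
\eqref{se}, the matrices
\[
W=\begin{pmatrix}I-tA&-U\\ t^{\ell}V&p_B\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}p_A&U\\ -t^{\ell}V&I-tB\end{pmatrix}
\]
are inverse to each other, and
\[
W\begin{pmatrix}I&0\\0&I-tB\end{pmatrix}
=\begin{pmatrix}I-tA&0\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\ t^{\ell}V&I\end{pmatrix}
\begin{pmatrix}I&-U\\0&I\end{pmatrix}.
\]

(b)$\implies$(c). Suppose $I-tB=X(I-tA)Y$ after padding, with $X,Y$ invertible.
Then $X(0)Y(0)=I$, so by Lemma \ref{higman} there is a nilpotent $N$ with
$[XY]=[I-tN]$. By \eqref{add},
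\[
[I-tB]=[I-tA]+[XY]=[I-t(A\oplus N)].
\]
Now apply Theorem \ref{main}(1).

(c)$\implies$(a). If $N^{\ell}=0$, then
$U=\begin{pmatrix}A^{\ell}&0\end{pmatrix}$ and
$V=\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$ give a shift
equivalence from $A$ to $A\oplus N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
By Propositions \ref{basic} and \ref{selist}, $\ear$ is a subgroup of
$NK_1(\rr)$ depending only on the SE class of $A$. Together with Theorem
\ref{vanishing}, this proves (4).

By Lemma \ref{higman}, the elements of $NK_1(\rr)$ are the classes $[I-tN]$ with
$N$ nilpotent. By Proposition \ref{selist}, the SSE classes in the SE class of
$A$ are the classes $[A\oplus N]_{SSE}$ with $N$ nilpotent. By Theorem
\ref{main}(1), $A\oplus N_1$ and $A\oplus N_2$ are SSE if and only if
\[
[I-tA]+[I-tN_1]=[I-tA]+[I-tN_2].
\]
By \eqref{stab}, this holds if and only if $[I-tN_1]-[I-tN_2]\in\ear$. So the
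map in (3) is well defined and bijective.
\end{proof}

\section{SSE and elementary equivalence}\label{sec:central}

It remains to prove Theorem \ref{main}(1). We prove it in the following fuller
form, which is the one given in \cite[\S7]{BS}.

\begin{theorem}\label{central}
The map $A\mapsto I-tA$ induces a bijection from the SSE classes of square
matrices over $\rr$ to the $\sim$ classes of square matrices $M$ over $\rr[t]$
with $M(0)=I$. Its inverse is induced by $M\mapsto M^{\Box}$.
\end{theorem}

Call an $n\times n$ matrix $P$ over $\rr[s]$ \emph{admissible} if it is
injective on $\rr[s]^n$ and $\coker P$ is isomorphic, as an $\rr$-module, to
$\rr^m$ for some $m\geq1$. Choose an $\rr$-basis of $\coker P$, and let
$\langle P\rangle$ be the SSE class of the matrix of multiplication by $s$.
Directly from the definition of SSE,
\begin{equation}\label{criterion}
\begin{gathered}
\langle P\rangle=\langle Q\rangle\ \text{ if there are $\rr$-linear maps }
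\coker P\rightleftarrows\coker Q\\
\text{whose two composites are both multiplication by $s$.}
\end{gathered}
\end{equation}
Taking $P=Q$ and the maps $1$ and $s$ shows that $\langle P\rangle$ does not
depend on the basis.

\begin{lemma}\label{scaling}
Let $P$ be admissible. Let $D$, of the same size, be either an invertible matrix
over $\rr$ or a diagonal matrix whose diagonal entries are nonnegative powers of
$s$. Then $DP$ and $PD$ are admissible, and
$\langle DP\rangle=\langle P\rangle=\langle PD\rangle$.
\end{lemma}

\begin{proof}
If $D$ is invertible, the three matrices are injective and their cokernels are
isomorphic $\rr[s]$-modules. For the other case we may assume, by induction,
that one diagonal entry of $D$ is $s$ and the rest are $1$. Then $D$ is
admissible, with cokernel $\rr$. A product $XY$ of admissible matrices is
admissible, because the sequence
\[
0\longrightarrow\coker Y\xrightarrow{\ X\ }\coker XY
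\longrightarrow\coker X\longrightarrow0
\]
is exact and splits over $\rr$. So $DP$ and $PD$ are admissible.

Let $D'$ be the diagonal matrix over $\rr[s]$ with $DD'=D'D=sI$. Since
$D'(DP)=sP=(PD)D'$, there are well defined maps
\[
\coker P\ \overset{D}{\underset{D'}{\rightleftarrows}}\ \coker DP,
\qquad\qquad
\coker P\ \overset{s}{\underset{1}{\rightleftarrows}}\ \coker PD .
\]
In each pair both composites are multiplication by $s$, so \eqref{criterion}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Let $U,V$ be matrices over $\rr$ for which $UV$ and $VU$ are defined. Block row
and column operations, pivoting on one identity block or the other, give
\[
(I-tUV)\oplus I\ \sim\ \begin{pmatrix}I&U\\ tV&I\end{pmatrix}
\ \sim\ I\oplus(I-tVU).
\]
So $A\mapsto I-tA$ induces a map on classes. By Lemma \ref{higman} this map is
onto, and it sends the class of $M^{\Box}$ to the class of $M$. To prove it is
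injective, we construct an invariant $\sigma$ of $\sim$ with
$\sigma(I-tA)=[A]_{SSE}$.

Let $M$ be $n\times n$ over $\rr[t]$, with $M(0)$ invertible. For
$k\geq\max(1,\deg M)$, put
\[
M^{(k)}=s^kM(s^{-1}).
\]
This is a polynomial in $s$ of degree $k$ with invertible leading coefficient
$M(0)$. Hence it is injective, and by division with remainder every element of
$\rr[s]^n$ is congruent, modulo its image, to a unique vector of degree less
than $k$. So $M^{(k)}$ is admissible. Define
\[
\sigma(M)=\langle M^{(k)}\rangle .
\]
As $M^{(k+1)}=sM^{(k)}$, Lemma \ref{scaling} shows that this is independent of
$k$. The cokernel of $(I-tA)^{(1)}=sI-A$ is $\rr^n$ with $s$ acting as $A$, so
$\sigma(I-tA)=[A]_{SSE}$.

The relation $\sim$ is generated by $M\mapsto M\oplus1$ and by left and right
multiplication by matrices $F=I+rt^{\ell}e_{ij}$, with $r\in\rr$, $\ell\geq0$
and $i\neq j$. These moves preserve invertibility of the constant term, and we
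check that they preserve $\sigma$.

First, $(M\oplus1)^{(k)}=(M^{(k)}\oplus1)(I\oplus s^k)$, and $M^{(k)}\oplus1$ is
injective with the same cokernel as $M^{(k)}$. So $\sigma(M\oplus1)=\sigma(M)$
by Lemma \ref{scaling}.

Next, let $G=I+re_{ij}$, which is invertible over $\rr$. Let $D_h$ be the
diagonal matrix with $s^{\ell}$ in position $h$ and $1$ elsewhere. Over
$\rr[s,s^{-1}]$,
\[
D_i\,F(s^{-1})=D_i+re_{ij}=GD_i,\qquad
F(s^{-1})\,D_j=D_j+re_{ij}=D_jG .
\]
Therefore, for $k>\ell+\deg M$,
\[
D_i\,(FM)^{(k)}=GD_i\,M^{(k)},\qquad
(MF)^{(k)}D_j=M^{(k)}D_jG .
\]
By Lemma \ref{scaling}, $\sigma(FM)=\sigma(M)=\sigma(MF)$. Thus $I-tA\sim I-tB$
implies $[A]_{SSE}=[B]_{SSE}$. This proves Theorem \ref{central}, and with it
Theorem \ref{main}.
\end{proof}

\end{document}
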